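\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\title[Causality of the Light-Cone Expansion]{A Short Proof of the Causality of the
Light-Cone Expansion of the Fermionic Projector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Pdd}{\slashed{\partial}}
\newcommand{\sea}{\mathrm{sea}}
\newcommand{\res}{\mathrm{res}}

\begin{document}

\begin{abstract}
Finster and Tolksdorf proved that four perturbation expansions of the fermionic projector
have causal light-cone expansions. A short, self-contained proof of this theorem is given.
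It is shown that each of the four expansions splits the causal fundamental solution into
parts of positive and negative frequency. Such a splitting is unique up to smooth kernels,
and Hadamard's transport equations produce one whose singularities involve only bounded
line integrals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The fermionic projector describes the Dirac sea in an external potential~$\B$.
Its perturbation expansion~\cite{sea, grotz} depends on~$\B$ in all of space-time, whereas its
singularity at a pair of points~$(x,y)$ depends on~$\B$ only along the segment joining them.
Finster and Tolksdorf~\cite[Theorem~6.4]{FT} established this causality property for four
expansions: those with spatial and with mass normalization, the retarded expansion, and the
expansion with Feynman propagators. Their proof builds on three results
of~\cite{firstorder, light} (see also~\cite[Section~2.2]{cfs}), namely the iterative light-cone
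expansion of the Green's functions, the residual argument, and the smoothness of the high-energy
contributions. The four expansions are then compared by parity and cancellation arguments.
A later non-perturbative result is that the fermionic projector has Hadamard form if the
potential is sufficiently small~\cite[Theorem~1.3]{FMR} (see also~\cite[Chapter~19]{intro}).

Here we prove the theorem without using any of these results.
Let~$P$ be one of the four expansions, and let~$\tilde{k}$ be the causal fundamental solution.
A few lines of algebra show that every term of~$P$ contains the vacuum distribution~$P_-$, and that
every term of~$P+\tilde{k}$ contains~$P_+$. One such factor fixes the sign of the frequency of the
whole term. On the other hand, integrating along straight lines gives kernels~$H_\pm$ of positive
and negative frequency with~$\tilde{k}=H_+-H_-$ up to a smooth kernel. Hence, up to smooth kernels,
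\[ P - H_- = (P+\tilde{k}) - H_+ \:. \]
The left side has negative frequency and the right side has positive frequency. Both are therefore
smooth, so that~$P$ has the same singularities as~$H_-$.

Several ingredients are borrowed. The last step is the uniqueness argument known from the
microlocal description of Hadamard states, due to Radzikowski~\cite{radzikowski}
(see~\cite{SV} for Dirac fields). We need only an elementary version of it, with no propagation
of singularities. The kernels~$H_\pm$ are obtained by Hadamard's method~\cite{hadamard, BGP},
whose relation to the light-cone expansion is discussed in~\cite{FMR, FF}.
Sorting operator products by their factors~$P_\pm$ goes back to~\cite{light, FT}.
The simplification comes from Proposition~\ref{prpalg} and Lemma~\ref{lemmaprod}, which allow us
to apply the uniqueness argument directly to the perturbation series.
Beyond basic distribution theory, we quote only Borel's lemma and the existence of
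boundary values in a tube.

Section~\ref{secprelim} contains the definitions and the statement of the theorem.
The algebraic step is carried out in Section~\ref{secalg}, and the frequency estimates in
Section~\ref{secfreq}. In Section~\ref{secpara} we construct~$H_\pm$.
Section~\ref{seccrit} completes the proof, which also yields a sufficient criterion for causality.

\section{Preliminaries and Statement of the Theorem} \label{secprelim}
\subsection{The Four Perturbation Expansions}
Let~$M$ be Minkowski space with signature~$(+,-,-,-)$, and
let~$V_\pm=\{q : \pm q^0 \geq |\vec{q}\,|\}$ be the closed cones. For~$x,y \in M$ we set
\[ \xi = x-y \:, \qquad \sigma = \xi^2 \:. \]
Differential operators act on~$x$, the norm~$|\,.\,|$ is Euclidean, $\Theta$ is the Heaviside
function and~$\epsilon$ the sign function. We write~$X \simeq Y$ if~$X-Y$ is smooth on~$M \times M$.

The Dirac operator is~$D = i\Pdd + \B - m$ with~$m>0$. The matrix-valued potential~$\B$ is smooth,
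symmetric with respect to the spin scalar product~$\overline{\psi}\phi$, and satisfies
\begin{equation} \label{decay}
\int_\R \: \sup_{\vec{x} \in \R^3} \big| \partial^\alpha \B(t,\vec{x}) \big| \: dt < \infty
\qquad \text{for all multi-indices~$\alpha \in \mathbb{N}_0^4$}\:.
\end{equation}
This covers the setting of~\cite{FT}. There the decay assumptions are taken
from~\cite[Lemma~1.1]{light}, where they are used in the form that the Fourier transform of~$\B$
and its first two derivatives decay rapidly. Then~$(1+t^2)\,\partial^\alpha \B$ is bounded for
every~$\alpha$, and~\eqref{decay} follows.

The vacuum distributions are
\begin{gather*}
P_\pm(x,y) = \int \frac{d^4q}{(2\pi)^4}\: (\slashed{q}+m)\, \delta(q^2-m^2)\,
\Theta(\pm q^0)\, e^{-iq\xi} \:, \\
p = P_+ + P_- \:, \qquad k = P_+ - P_- \:, \qquad s = -i\pi\, \epsilon(\xi^0)\, k \:.
\end{gather*}
The advanced, retarded and Feynman-type Green's functions of~$i\Pdd-m$ are
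\[ s^\vee = s + i\pi k \:, \qquad s^\wedge = s - i\pi k \:, \qquad s^\pm = s \pm i\pi p \:, \]
where~$s^\vee$ is supported in~$\xi \in V_-$ and~$s^\wedge$ in~$\xi \in V_+$.
By an {\em{expansion}} we mean a formal series of operator products
\begin{equation} \label{word}
C_0 \,\B\, C_1 \,\B \cdots \B\, C_n \qquad \text{with} \qquad C_l \in \{s, P_+, P_-\} \:.
\end{equation}
Each such product has a distributional kernel (see Lemma~\ref{lemmaprod}).
As in~\cite{FT}, all series are formal power series in~$\B$, and {\em{every statement about them,
including smoothness, refers to each order separately}}.
With inverses standing for geometric series, the interacting Green's functions and the causal
fundamental solution are
\[ \tilde{s}^\bullet = (1+s^\bullet \B)^{-1} s^\bullet = s^\bullet (1+\B s^\bullet)^{-1}
\quad (\bullet = \vee, \wedge)\:, \qquad
\tilde{k} = \frac{1}{2\pi i}\, \big( \tilde{s}^\vee - \tilde{s}^\wedge \big) \:. \]

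The normalized expansions are defined using a bilinear product, denoted by a dot, which
records the coefficient of~$\delta(m-m')$ when operators of masses~$m$ and~$m'$ are multiplied
(see~\cite[Section~3.1 and Appendix~A]{FT}). To form the dot product of two terms~\eqref{word},
one contracts the last factor of the first with the first factor of the second according to
\begin{equation} \label{rules}
P_\pm \cdot P_\pm = P_\pm \:, \qquad s \cdot s = \pi^2 p \:, \qquad
P_\pm \cdot P_\mp = s \cdot P_\pm = P_\pm \cdot s = 0 \:.
\end{equation}
We adjoin a unit~$1$. For~$\lambda \neq 0, \pm 1$, the inverse of~$\tilde{k}-\lambda$ with respect
to this product is the Neumann series
\[ \tilde{R}_\lambda = \sum_{n=0}^\infty \big( -R_\lambda \cdot (\tilde{k}-k) \big)^n \cdot R_\lambda \:,
\qquad R_\lambda = \frac{P_+}{1-\lambda} - \frac{P_-}{1+\lambda} - \frac{1-p}{\lambda} \:. \]
Let~$\Gamma_-$ be a small, positively oriented circle around~$-1$. The four expansions
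of~\cite{FT} are
\begin{gather}
P^\sea = \frac{1}{2\pi i} \oint_{\Gamma_-} \lambda\, \tilde{R}_\lambda\, d\lambda \:, \qquad
P^\sea_\res = -\frac{1}{2\pi i} \oint_{\Gamma_-} \tilde{R}_\lambda\, d\lambda \:, \label{four1} \\
P^\sea_\wedge = (1+s^\wedge \B)^{-1} P_-\, (1+\B s^\vee)^{-1} \:, \qquad
P^\sea_{\mathrm{F}} = (1+s^- \B)^{-1} P_-\, (1+\B s^+)^{-1} \:. \label{four2}
\end{gather}

\subsection{Causal Light-Cone Expansions}
\begin{Def}
A distribution on~$M \times M$ is {\bf{of order~$j$}} on the light cone if its product
with~$\sigma^{-j}$ is locally integrable (for~$j>0$, this means that it is~$\sigma^j$ times a
locally integrable function). A series~$\sum_{j \geq j_0} A^{[j]}$ is a
{\bf{light-cone expansion}} of~$A$ if each~$A^{[j]}$ is of order~$j$
and~$A-\sum_{j=j_0}^N A^{[j]}$ is of order~$N+1$ for every~$N \geq j_0$.
\end{Def}

\begin{Thm}[Finster--Tolksdorf] \label{thmmain}
The contribution of any given order in~$\B$ to~$P^\sea$, $P^\sea_\res$, $P^\sea_\wedge$
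or~$P^\sea_{\mathrm{F}}$ has a light-cone expansion~$\sum_{j \geq -2} A^{[j]}$ with the
following properties:
\begin{itemize}
\item[(i)] Each~$A^{[j]}$ is smooth on the set~$\{\sigma \neq 0\}$.
\item[(ii)] $A^{[j]} = A^{[j]}_{\mathrm{sing}} + A^{[j]}_{\mathrm{reg}}$,
where~$A^{[j]}_{\mathrm{reg}}$ is smooth on~$M \times M$ and~$A^{[j]}_{\mathrm{sing}}(x,y)$ is
determined by~$\B$ and its derivatives on the segment~$\overline{xy}$.
\end{itemize}
The singular parts can be chosen the same for all four expansions.
\end{Thm} \noindent
As in the original proof, a contribution is the sum of all terms of the given order.
Individual operator products need not be causal (see the end of~\cite[Section~6]{FT}).

\section{The Expansions Modulo $P_+$ and $P_-$} \label{secalg}
Let~$\I_\pm$ be the space of expansions in which every product~\eqref{word} contains at least one
factor~$P_\pm$. Computing modulo~$\I_\pm$ simply means setting~$P_\pm=0$.

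The space~$\C 1 + \I_+ + \I_-$ is an associative algebra under the dot product, and~$\I_\pm$ are
two-sided ideals in it. Indeed, by~\eqref{rules} a non-zero contraction never removes a
factor~$P_\pm$. In a triple product, the two contractions involve different factors unless the
middle term is~$P_\pm$, and in this case associativity is immediate from~\eqref{rules}.

For a linear combination~$C$ of~$P_+$ and~$P_-$ we set
\[ [C]_\wedge = (1+s^\wedge \B)^{-1}\, C\, (1+\B s^\vee)^{-1} \:, \qquad
[C]_\vee = (1+s^\vee \B)^{-1}\, C\, (1+\B s^\wedge)^{-1} \:. \]

\begin{Lemma} \label{lemmasquare}
The causal fundamental solution satisfies
\[ \tilde{k} = [k]_\wedge = [k]_\vee \qquad \text{and} \qquad
\tilde{k} \cdot \tilde{k} = \tfrac{1}{2} \big( [p]_\wedge + [p]_\vee \big) \:. \]
\end{Lemma}
\begin{proof}
We have
\[ (1+s^\wedge \B)\, (\tilde{s}^\vee - \tilde{s}^\wedge)\, (1+\B s^\vee)
= (1+s^\wedge \B)\, s^\vee - s^\wedge\, (1+\B s^\vee) = 2\pi i\, k \:. \]
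Thus~$\tilde{k}=[k]_\wedge$ (as in~\cite[Section~5.1]{FT}), and exchanging~$\vee$ and~$\wedge$
gives~$\tilde{k}=[k]_\vee$. Next, \eqref{rules} yields
\[ s^\vee \cdot s^\vee = s^\wedge \cdot s^\wedge = 0 \:, \qquad
s^\wedge \cdot s^\vee = s^\vee \cdot s^\wedge = 2\pi^2 p \:. \]
For~$a,b \in \{\vee,\wedge\}$, we have
$\tilde{s}^a \cdot \tilde{s}^b = (1+s^a \B)^{-1} (s^a \cdot s^b) (1+\B s^b)^{-1}$.
Multiplying out~$\tilde{k} \cdot \tilde{k}$ gives the second formula.
\end{proof} \noindent
In particular, $\tilde{k}$ and~$\tilde{R}_\lambda$ lie in the above algebra.

\begin{Prp} \label{prpalg}
Each of the four expansions~$P$ in~\eqref{four1} and~\eqref{four2} satisfies
\begin{equation} \label{crit}
P \in \I_- \qquad \text{and} \qquad P + \tilde{k} \in \I_+ \:.
\end{equation}
\end{Prp}
\begin{proof}
The expansions~\eqref{four2} lie in~$\I_-$ by definition.
Moreover, $P^\sea_\wedge + \tilde{k} = [P_+]_\wedge \in \I_+$.
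Modulo~$\I_+$ we have~$p \equiv P_- \equiv -k$, and hence~$s^- \equiv s^\vee$
and~$s^+ \equiv s^\wedge$. Therefore~$P^\sea_{\mathrm{F}} \equiv -[k]_\vee = -\tilde{k}$.

For the expansions~\eqref{four1}, we use that~$p \equiv \pm k$ modulo~$\I_\mp$.
Lemma~\ref{lemmasquare} then gives~$\tilde{k} \cdot \tilde{k} \equiv \pm \tilde{k}$.
Consequently,
\[ \tilde{R}_\lambda \equiv -\frac{1}{\lambda} + \frac{\tilde{k}}{\lambda\,(\pm 1-\lambda)}
\qquad \text{modulo~$\I_\mp$} \:, \]
because the product of the right side with~$\tilde{k}-\lambda$ is congruent to~$1$.
For the upper sign there is no pole inside~$\Gamma_-$, so both integrals in~\eqref{four1} vanish
modulo~$\I_-$. For the lower sign there is a simple pole at~$\lambda=-1$ with residue~$\tilde{k}$,
so both expansions equal~$-\tilde{k}$ modulo~$\I_+$.
\end{proof}

\section{Kernels of Positive and Negative Frequency} \label{secfreq}
Given a matrix-valued distribution~$X$ on~$M \times M$ and~$\phi, \psi \in C^\infty_0(M,\C^4)$, we set
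\[ \hat{X}(q_1,q_2) = \iint e^{iq_1 x}\, \overline{\phi(x)}\, X(x,y)\, \psi(y)\, e^{-iq_2 y}\:
d^4x\, d^4y \:. \]

\begin{Def}
We write~$X \in \F_\pm$, and say that~$X$ has {\bf{positive}} respectively
{\bf{negative frequency}}, if for all~$\phi$ and~$\psi$ the function~$\hat{X}$ decays rapidly on
the closed half-space~$\pm(q_1^0+q_2^0) \leq 0$.
\end{Def} \noindent
The two half-spaces cover~$\R^8$. Since a compactly supported distribution is smooth if and only if
its Fourier transform decays rapidly, we obtain
\begin{equation} \label{cap}
\F_+ \cap \F_- = C^\infty(M \times M) \:.
\end{equation}
The next two lemmas rest on the following inequality. If~$q \in V_\pm$
and~$\pm(q_1^0+q_2^0) \leq 0$, then
\begin{equation} \label{cone}
|q| + |q_1| + |q_2| \leq 4d \:, \qquad \text{where} \quad d := |q-q_1| + |q-q_2| \:.
\end{equation}
Indeed, $|q| \leq \pm 2q^0 \leq \pm(2q^0-q_1^0-q_2^0) \leq d$ and~$|q_1|+|q_2| \leq d+2|q|$.

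\begin{Lemma} \label{lemmaT}
Let~$T(\xi) = \int \hat{T}(q)\, e^{-iq\xi}\, d^4q$ be a scalar tempered distribution
with~$\hat{T}$ supported in~$V_\pm$. Then~$f(x,y)\, T(\xi) \in \F_\pm$ for every smooth
matrix-valued function~$f$.
\end{Lemma}
\begin{proof}
For~$X=fT$ we have~$\hat{X}(q_1,q_2) = \int \hat{T}(q)\, h(q_1-q, q_2-q)\, d^4q$, where~$h$ is the
Fourier transform of~$\overline{\phi} f \psi$ and thus a Schwartz function.
We may insert a cutoff function of~$q$ with bounded derivatives, which is supported within
distance one of~$V_\pm$. On its support, \eqref{cone} holds up to an additive constant.
Hence every Schwartz norm in~$q$ of the resulting test function decays rapidly
as~$(q_1,q_2)$ tends to infinity in the half-space.
\end{proof}

\begin{Lemma} \label{lemmaprod}
Every product~\eqref{word} has a distributional kernel. If one of its factors is~$P_\pm$, then this
kernel lies in~$\F_\pm$. In short, $\I_\pm \subset \F_\pm$.
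\end{Lemma}
\begin{proof}
Let~$\mathscr{X}$ and~$\mathscr{Y}$ be the spaces of smooth wave functions all of whose derivatives
lie in~$L^1(\R,L^2(\R^3))$ and in~$L^\infty(\R,L^2(\R^3))$, respectively.
By~\eqref{decay}, multiplication by~$\B$ maps~$\mathscr{Y}$ continuously to~$\mathscr{X}$.
Each~$C \in \{s,P_+,P_-\}$ acts as~$(Cf)(t) = \int c(t-t') f(t')\, dt'$, where~$c(t)$ is a
spatial Fourier multiplier. For~$P_\pm$, it is
\[ c_\pm(t,\vec{q}\,) = \frac{\slashed{q}+m}{4\pi\omega}\, e^{-iq^0 t} \qquad \text{with} \qquad
q^0 = \pm\omega \:, \quad \omega = \sqrt{|\vec{q}\,|^2+m^2} \:, \]
and for~$s$ it is~$-i\pi\, \epsilon(t)\, (c_+ - c_-)$. These multipliers are uniformly bounded,
and~$C$ commutes with derivatives. Hence~$C$ maps~$\mathscr{X}$ continuously to~$\mathscr{Y}$,
and the kernel theorem gives the first assertion.

Conjugating~$C$ by a plane wave only shifts the multiplier and changes it by a phase.
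Therefore, the operators~$e^{iqx}\, C\, e^{-iqx} : \mathscr{X} \rightarrow \mathscr{Y}$ obey bounds
which are {\em{independent of~$q$}}. Now let~$X$ be the product~\eqref{word} with~$C_l=P_\pm$.
It follows that the functions
\[ f = e^{iq_1 x}\, \B C_{l-1} \cdots \B C_0\, (e^{-iq_1 x} \phi) \:, \qquad
g = e^{iq_2 x}\, \B C_{l+1} \cdots \B C_n\, (e^{-iq_2 x} \psi) \]
are bounded in~$\mathscr{X}$, uniformly in~$q_1$ and~$q_2$ (an empty product is the identity).
As all factors are symmetric,
\[ \hat{X}(q_1,q_2) = \int \overline{e^{-iq_1 x} f}\;\, P_\pm \big( e^{-iq_2 x} g \big)\: d^4x \:. \]
Setting~$\hat{f}(q) = \int e^{iqx} f(x)\, d^4x$, we obtain
\begin{equation} \label{shell}
\big| \hat{X}(q_1,q_2) \big| \leq \text{const} \int_{\R^3} \big| \hat{f}(q-q_1) \big|\,
\big| \hat{g}(q-q_2) \big|\: d^3q \:, \qquad q^0 = \pm\omega \:.
\end{equation}
By Minkowski's integral inequality and Plancherel's theorem, the $L^2(d^3q)$-norm
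of~$\hat{f}(q-q_1)$ on this mass shell is at most~$\text{const} \int \|f(t)\|_{L^2}\, dt$.
Applying this estimate to the derivatives of~$f$ shows that, for every~$N$, the
function~$(1+|q-q_1|)^N \hat{f}(q-q_1)$ is bounded in~$L^2(d^3q)$, uniformly in~$q_1$.
The same holds for~$g$ and~$q_2$. On the half-space, \eqref{cone} gives
\[ (1+|q-q_1|)\,(1+|q-q_2|) \geq \tfrac{1}{4}\, \big( 1+|q_1|+|q_2| \big) \:. \]
The Cauchy--Schwarz inequality in~\eqref{shell} now yields the rapid decay.
\end{proof}

\section{A Causal Splitting of the Fundamental Solution} \label{secpara}
\subsection{The Singular Functions}
We use the following standard fact (see~\cite[Theorem~IX.16]{RS}). Suppose that a function is
holomorphic in the tube~$\{\xi \mp i\eta : \eta^0 > |\vec{\eta}\,|\}$ and is bounded there by a
polynomial in~$|\xi|$, $|\eta|$ and~$1/\eta^2$. Then, as~$\eta \rightarrow 0$ along a ray, it
converges to a tempered distribution whose Fourier transform (in the convention of
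Lemma~\ref{lemmaT}) is supported in~$V_\pm$.

In the rest frame of~$\eta$, one sees that~$(\xi \mp i\eta)^2$ avoids~$[0,\infty)$ and has
modulus at least~$\eta^2$. Thus, taking the principal branch of the logarithm, the above fact
applies to
\[ F_{-1} = -\frac{1}{\sigma^2} \:, \qquad F_0 = \frac{1}{\sigma} \:, \qquad
F_j = \frac{\sigma^{j-1}}{(j-1)!}\, \log(-\sigma) \quad (j \geq 1) \:. \]
We denote the boundary values by~$F_j^\pm$. They are smooth for~$\sigma \neq 0$, and
\begin{equation} \label{jump}
F_1^\pm = \log|\sigma| \pm i\pi\, \epsilon(\xi^0)\, \Theta(\sigma) \:, \qquad
F_0^+ - F_0^- = 2\pi i\, \epsilon(\xi^0)\, \delta(\sigma) \:.
\end{equation}
(The second formula is the Plemelj formula away from~$\xi=0$. It extends to~$\xi=0$ because both
sides are homogeneous of degree~$-2$.) In particular, $F_1^\pm$ is locally integrable,
and~$F_j^\pm \in C^{j-2}$ for~$j \geq 2$. For~$j \geq 0$, differentiation in~$\sigma$ gives
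\begin{equation} \label{Frel}
F_j' = F_{j-1} \:, \qquad \sigma F_j'' + 2F_j' = j\, F_{j-1} \qquad \text{up to polynomials,}
\end{equation}
and no polynomial occurs for~$j=0,1$. Such identities pass to the boundary values, because taking
boundary values commutes with differentiation and with multiplication by polynomials.

\subsection{The Transport Equations}
We introduce the operators
\[ D' = i\Pdd + m \:, \qquad Q = DD' = -\Box - m^2 + \B D' \:, \qquad
L = \xi^a \partial_a - \tfrac{i}{2}\, \B(x)\, \slashed{\xi} \:. \]
Since~$\partial_a F(\sigma) = 2\xi_a F'$ and~$\Box F(\sigma) = 4\,(\sigma F''+2F')$, the
relations~\eqref{Frel} imply that for every smooth matrix-valued function~$u(x,y)$,
\begin{equation} \label{Qrel}
Q \big( u F_j^\pm \big) \simeq (Qu)\, F_j^\pm - 4\, \big( (L+j)\,u \big)\, F_{j-1}^\pm
\qquad (j \geq 0) \:.
\end{equation}
This leads to the transport equations
\begin{equation} \label{transport}
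4\,(L+j)\, u_j = Q u_{j-1} \quad (j \geq 0) \:, \qquad u_{-1} = 0 \:, \quad u_0(y,y) = 1 \:.
\end{equation}
Integrating along the segment, they are solved by
\begin{equation} \label{line}
u_j(x,y) = \delta_{j0} + \int_0^1 \tau^{j-1}\,
\Big( \tfrac{i}{2}\, \B\, \slashed{\xi}\, u_j + \tfrac{1}{4}\, Q u_{j-1} \Big)(y+\tau\xi,\, y)\: d\tau \:.
\end{equation}
For~$j=0$, the factor~$\tau^{-1}$ is canceled by the factor~$\slashed{\xi}$, which is evaluated
at~$(y+\tau\xi,y)$. On the right of~\eqref{line}, the function~$u_j$ is multiplied by~$\B$.
Thus~\eqref{line} is a recursion in~$j$ and in the order in~$\B$.

By induction, each order of~$u_j$ is a finite sum of integrals over cubes~$[0,1]^n$. Their
integrands are products of polynomials in~$\xi$ and in the integration variables, of Dirac
matrices, and of derivatives of~$\B$ at points of~$\overline{xy}$. We call such expressions
{\em{bounded line integrals}}. They are smooth on~$M \times M$, and their derivatives are again of
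this form.

Borel's lemma states that any sequence of smooth functions on~$\R^n$ is the sequence of
$r$-derivatives at~$r=0$ of a smooth function on~$\R^n \times \R$
(use~\cite[Theorem~1.2.6]{hormander} and a partition of unity). In each order in~$\B$, we can
therefore choose a smooth function~$w(x,y,r)$ with~$\partial_r^j w|_{r=0} = u_{j+1}$ for
all~$j \geq 0$. We define
\[ v(x,y) = w(x,y,\sigma) \:, \qquad G_\pm = u_0\, F_0^\pm + v\, F_1^\pm \:, \qquad
H_\pm = -\frac{1}{8\pi^3}\, D' G_\pm \:. \]

\begin{Lemma} \label{lemmaH}
The kernels~$QG_\pm$ are smooth, and~$H_\pm \in \F_\pm$. Moreover, for every~$N \geq 0$,
\begin{equation} \label{Hex}
H_- = \sum_{j=-1}^N a_j\, F_j^- + \rho_N\, F_{N+1}^- + W \:,
\end{equation}
where~$\rho_N$ and~$W$ are smooth, $W$ is independent of~$N$, and the~$a_j$ are the bounded line
integrals
\[ a_j = -\frac{1}{8\pi^3}\, \big( D' u_j + 2i\, \slashed{\xi}\, u_{j+1} \big) \:. \]
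\end{Lemma}
\begin{proof}
Taylor's formula for~$w$ gives~$G_\pm = \sum_{j=0}^N u_j F_j^\pm + v_N F_{N+1}^\pm$ with~$v_N$ smooth.
By~\eqref{Qrel} and~\eqref{transport}, applying~$Q$ produces a telescopic sum,
\[ Q G_\pm \simeq (Q u_N)\, F_N^\pm + Q \big( v_N F_{N+1}^\pm \big) \in C^{N-3}
\qquad (N \geq 3) \:. \]
As~$N$ is arbitrary, $QG_\pm$ is smooth. Next,
\[ D' G_\pm = 2i\, \slashed{\xi}\, u_0\, F_{-1}^\pm
+ \big( D' u_0 + 2i\, \slashed{\xi}\, v \big)\, F_0^\pm + (D'v)\, F_1^\pm \:, \]
so that~$H_\pm \in \F_\pm$ by Lemma~\ref{lemmaT}. Since~$v-u_1$ is a smooth multiple of~$\sigma$,
replacing~$v$ by~$u_1$ in the second summand changes~$H_-$ by a smooth function~$W$.
Finally, $D'v$ is the value at~$r=\sigma$ of the
function~$D'w + 2i\, \slashed{\xi}\, \partial_r w$, whose $(j-1)$-st $r$-derivative at~$r=0$
is~$-8\pi^3 a_j$. Taylor's formula for this function gives~\eqref{Hex}.
\end{proof}

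\subsection{Comparison with the Causal Fundamental Solution}
\begin{Lemma} \label{lemmak}
$\tilde{k} \simeq H_+ - H_-$.
\end{Lemma}
\begin{proof}
Set~$t=\xi^0$. By~\eqref{jump},
\[ H_+ - H_- = \frac{1}{2\pi i}\, D'K \qquad \text{with} \qquad
K = \frac{G_+-G_-}{4\pi^2 i} = \frac{\epsilon(t)}{2\pi}\,
\big( u_0\, \delta(\sigma) + v\, \Theta(\sigma) \big) \:. \]
In the coordinates~$(t,\vec{\xi},y)$, testing with a function~$\phi(\vec{\xi}\,)$ gives
\[ \int_{\R^3} K \phi\: d^3\xi = \frac{t}{4\pi} \int_{S^2} (u_0 \phi)(t,t\vec{n},y)\: d\vec{n}
+ \frac{t^3}{2\pi} \int_{|\vec{z}|<1} (v \phi)(t,t\vec{z},y)\: d^3z \:. \]
This is smooth in~$(t,y)$. As~$u_0(y,y)=1$, it shows that~$K=0$
and~$\partial_t K = \delta^3(\vec{\xi}\,)$ at~$t=0$. Hence
\[ Q \big( \Theta(\pm t)\, K \big) = \Theta(\pm t)\, QK \mp \delta^4(\xi) \:. \]
The function~$QK$ is smooth by Lemma~\ref{lemmaH} and vanishes for spacelike~$\xi$. By continuity, all
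its derivatives vanish at~$t=0$, so that~$\Theta(\pm t)\, QK$ is smooth as well. Therefore, the kernels
\[ g^\wedge = -D' \big( \Theta(t)\, K \big) \qquad \text{and} \qquad
g^\vee = D' \big( \Theta(-t)\, K \big) \]
satisfy~$D g^\bullet \simeq \delta^4(\xi) = D \tilde{s}^\bullet$.

The difference~$Z = g^\wedge - \tilde{s}^\wedge$ is supported in~$\xi \in V_+$, and~$E=DZ$ is smooth.
On kernels with this support, convolution in~$x$ with~$s^\wedge$ inverts~$i\Pdd-m$. It also preserves
smoothness, because it locally involves only a compact region of integration. Thus
\[ Z = s^\wedge (E - \B Z) \:, \]
and~$Z$ is smooth by induction on the order in~$\B$. Likewise, $g^\vee \simeq \tilde{s}^\vee$.
We conclude that~$2\pi i\, \tilde{k} \simeq g^\vee - g^\wedge = D'K$.
\end{proof}

\section{A Criterion for Causality} \label{seccrit}
\begin{Prp} \label{prpcrit}
Every expansion~$P$ which satisfies~\eqref{crit} has the property~$P \simeq H_-$.
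\end{Prp}
\begin{proof}
Lemma~\ref{lemmak} gives~$P - H_- \simeq (P+\tilde{k}) - H_+$. By Lemmas~\ref{lemmaprod}
and~\ref{lemmaH}, the left side lies in~$\F_-$ and the right side in~$\F_+$. Now apply~\eqref{cap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let~$P$ be one of the four expansions. By Propositions~\ref{prpalg} and~\ref{prpcrit}, the
representation~\eqref{Hex} holds for~$P$ in place of~$H_-$, with~$W$ replaced by another smooth
function~$W_P$ which is independent of~$N$. In the given order in~$\B$, we set
\[ A^{[j]}_{\mathrm{sing}} = a_{j+1}\, F_{j+1}^- \:, \qquad
A^{[j]}_{\mathrm{reg}} = \delta_{j0}\, W_P \qquad (j \geq -2) \:. \]
The product~$\sigma^{-j} F_{j+1}^-$ is constant for~$j<0$ and a multiple of the locally integrable
function~$F_1^-$ for~$j \geq 0$. Hence~$A^{[j]}$ is of order~$j$.
For~$N \geq 0$, the remainder~$P-\sum_{j \leq N} A^{[j]}$ equals~$\rho_{N+1} F_{N+2}^-$, which is of
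order~$N+1$. For~$N=-1$ it equals~$\rho_0 F_1^- + W_P$, which is of order~$0$.
For~$N=-2$ it contains in addition~$a_0 F_0^-$ and is of order~$-1$.
We thus have a light-cone expansion. Property~(i) holds because the~$F_j^-$ are smooth
for~$\sigma \neq 0$. Property~(ii) holds because the~$a_j$ are bounded line integrals, and these do
not depend on the choice of~$P$.
\end{proof}

The proof uses nothing about~$P$ except~\eqref{crit}. Thus an expansion has a causal light-cone
expansion whenever it reduces to~$0$ on setting~$P_-=0$ and agrees with~$-\tilde{k}$ on
setting~$P_+=0$. This gives a partial answer to the question of a simple criterion raised
in~\cite[Section~6]{FT}; we do not claim that the condition is necessary.
As an illustration, consider the series~$P=(1+s^-\B)^{-1} P_-\, (1+\B s^-)^{-1}$, which is given
there as an example that is not causal. It lies in~$\I_-$, but the first order of~$P+\tilde{k}$
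equals~$2\pi i\, P_- \B P_-$ modulo~$\I_+$. Hence it violates~\eqref{crit}, as it must.

\end{document}
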